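\documentclass[11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks[4]
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\li}{\operatorname{li}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dd}{\,\mathrm d}
\title{Gaussian limits for Carmichael's function and its iterates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We determine the limiting distribution of $\log(n/\lambda_k(n))$, where
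$\lambda_k$ is the $k$th iterate of Carmichael's function. Work of
Erd\H os, Pomerance and Schmutz, of Martin and Pomerance, and of Harland
gives the normal order of this logarithm. It leaves open the fluctuations,
and the normal order of $\lambda$ itself. For a random integer $n\le x$ we
obtain a Gaussian limit on the scale $(\log_2x)^{k-1/2}\log_3x$, jointly
for finitely many iterates and shifts. Consequently no iterate has a
nondecreasing normal order, and all orderings of consecutive values have
the same density. The center is an explicit sum over prime powers. It can
be replaced by a two-term elementary expression exactly when $\zeta(s)$
has no zeros with $\re s>1-1/(2k)$. Under GRH, the same laws hold for
multiplicative orders and for the period of the power generator. The proof
treats $\lambda_k$ as an occupancy statistic in the Kubilius model and
bounds the dependence between its prime-power divisors.
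\end{abstract}
\maketitle

\section{Introduction}
Let
\[
 T_k(n)=\log\frac{n}{\lambda_k(n)}\qquad(k\ge1).
\]
Carmichael's function $\lambda(n)$ is the exponent of
$(\mathbb Z/n\mathbb Z)^\times$, and $\lambda_k$ is its $k$th iterate,
with $\lambda_0(n)=n$. Every multiplicative order modulo $n$ divides
$\lambda(n)$, and every period of a power generator modulo $n$ divides
$\lambda_2(n)$. The $j$-fold iterated natural logarithm is denoted by
$\log_j$.

In 1991, Erd\H os, Pomerance and Schmutz \cite[Theorem 2]{EPS} showed
that almost all $n$ satisfy
\begin{equation}
 T_1(n)=(\log_2n)\bigl(\log_3n+A+O((\log_3n)^{-1+\epsilon})\bigr),
 \qquad A=-1+\sum_{q\text{ prime}}\frac{\log q}{(q-1)^2}=0.2269\ldots.
 \label{eq:EPS}
\end{equation}
In 2005, Martin and Pomerance \cite[\S1]{MP} pointed out that even this
estimate falls short of determining the normal order of $\lambda(n)$.
They found the normal order of $T_2$ and conjectured that of every $T_k$.
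Harland \cite{Harland} proved their conjecture in 2012. For fixed $k$ and
any function $\xi(n)\to\infty$, his result is that almost all $n$ satisfy
\begin{equation}
 T_k(n)=\frac{(\log_2n)^k}{(k-1)!}\bigl(\log_3n+O(\xi(n))\bigr).
 \label{eq:Harland}
\end{equation}
To our knowledge, \eqref{eq:EPS} and \eqref{eq:Harland} are the sharpest
earlier results on the typical size of $\lambda_k(n)$. They leave three
questions. Does $\lambda(n)$ have a normal order? How large are the
error terms really? Does $T_k$ have a limit law?

We answer these questions for every fixed $k$. Theorem \ref{thm:joint}
gives an unconditional Gaussian limit, jointly for several iterates and
at consecutive integers. Corollary \ref{cor:nonormal} deduces that no
$\lambda_k$ has a nondecreasing normal order. Theorem \ref{thm:center}
shows how the zeros of the Riemann zeta function govern the remaining
part of the error.

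Related Gaussian laws are known for the number of prime factors of
$\varphi(n)$ \cite{EP} and of its iterates \cite{BKW}, and for the
logarithm of the order of a random permutation \cite{ET}. Pollack has
studied the leading digits of $\lambda(n)$ \cite{PollackTwo} and,
recently, values of $\lambda(n)$ far below the typical size
\cite{PollackSmall}. Orderings of consecutive values of $\lambda$ were
considered by Doyon and Luca \cite{DL}.

Our method comes from Guo's work on Sylow subgroups of the multiplicative
group \cite{Guo}. There the input primes $p\mid n$ occupy output primes
$q\mid p-1$, and the Kubilius model makes the inputs independent. The
dependence between outputs is then bounded through the probability that
a single input changes an output. We use this scheme with prime powers
as outputs, reached from the inputs along chains of $k$ primes. The
dependence bound shows that the non-additive part of $T_k$ fluctuates
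less than the additive part, by a factor $\sqrt{\log_3x}$.

The additive part is essentially the function introduced in \cite{MP}
and \cite{Harland}. Those papers estimate its mean, and bound the
non-additive part, with errors of order $(\log_2x)^k$. This exceeds the
size of the fluctuations by almost $\sqrt{\log_2x}$. We therefore need
counts of prime chains with a power saving in $\log_2x$. We obtain them
from the Bombieri--Vinogradov theorem and H\"older's inequality, on
average over the outputs.

Throughout, $p,q,r$ are primes, $d>1$ is a prime power, and $\Lambda$ is
von Mangoldt's function. Put $t_+=\max(t,0)$, and let $\rad n$ be the
product of the primes dividing $n$. The symbols $\Pp_x$ and $\E_x$ refer
to an integer $n$ drawn uniformly from $[1,x]$, and $\Longrightarrow$
means convergence in law as $x\to\infty$. Implied constants may depend
on any parameter described as fixed. We abbreviate
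\[
 y=\log_2x,\qquad \ell=\log_3x,\qquad
 m_k=\frac{y^k}{k!},\qquad s_k=y^{k-1/2}\ell.
\]
Our centers are
\begin{equation}
 C_k(x)=\Psi(m_k),\qquad
 \Psi(u)=\sum_d\Lambda(d)
   \left(\frac u{\varphi(d)}-1+e^{-u/\varphi(d)}\right).
 \label{eq:centers}
\end{equation}
The series converges, since its terms are $O(u^2\Lambda(d)/d^2)$.

\begin{theorem}\label{thm:joint}
Fix integers $K,J\ge1$. Under $\Pp_x$, the $J$ vectors
\[
 \left(\frac{T_k(n+i)-C_k(x)}{s_k}\right)_{1\le k\le K}
 \qquad(0\le i<J)
\]
converge jointly in law to independent centered Gaussian vectors. Each
has the positive definite covariance matrix
\begin{equation}
 \Sigma_{jk}=\frac{jk}{(j-1)!\,(k-1)!\,(j+k-1)}
       +\frac12\ind_{\{j=k=1\}}\qquad(1\le j,k\le K).
 \label{eq:Sigma}
\end{equation}
Moreover, $\E_xT_k=C_k(x)+O(y^{k-1/2}\ell^{1/2})$, so the exact means
may also be used as centers.
\end{theorem}

For example, $\Sigma_{11}=3/2$, $\Sigma_{22}=4/3$ and $\Sigma_{12}=1$.
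Let $\Theta\in[\frac12,1]$ be the supremum of the real parts of the zeros
of $\zeta(s)$, and put
\[
 C_k^*(x)=m_k\log m_k+Am_k
   =\frac{y^k\log y}{(k-1)!}+\frac{A-\log k!}{k!}\,y^k.
\]

\begin{theorem}\label{thm:center}
Fix $k\ge1$. The difference $C_k(x)-C_k^*(x)$ is both $o(y^k)$ and
$O(y^{k\Theta})$. The limit
\begin{equation}
 \frac{T_k(n)-C_k^*(x)}{s_k}\Longrightarrow N(0,\Sigma_{kk})
 \label{eq:elementary}
\end{equation}
holds if and only if $\Theta\le1-1/(2k)$. In particular, the case $k=1$
of \eqref{eq:elementary} is equivalent to the Riemann hypothesis.
\end{theorem}

An earlier link between the Riemann hypothesis and the size of a least
common multiple is the work of Massias, Nicolas and Robin on Landau's
function \cite{MNR}. The recent preprint \cite{OpenAI} gives
$\Theta\le7/8$. With that input, \eqref{eq:elementary} holds for all
$k\ge4$. A proof of the Riemann hypothesis was announced in November 2026,
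as reported in \cite{YGuo}; it would give \eqref{eq:elementary} for all
$k$. None of our proofs uses either of these statements.

\begin{corollary}\label{cor:scalar}
Let $\Phi$ be the standard normal distribution function. For every
real $b$,
\[
 \Pp_x\left(\log\frac n{\lambda(n)}\le
   \Psi(\log_2x)+b\sqrt{\tfrac32\log_2x}\,\log_3x\right)
 \longrightarrow\Phi(b).
\]
For fixed $k$ and any $\xi(n)\to\infty$, almost all $n$ satisfy
$T_k(n)=C_k^*(n)+o((\log_2n)^k)$ and
\[
 T_k(n)=C_k^*(n)+O\bigl((\log_2n)^{k\Theta}
       +\xi(n)(\log_2n)^{k-1/2}\log_3n\bigr).
\]
\end{corollary}
\begin{proof}
The first statement is the case $K=J=1$ of Theorem \ref{thm:joint}.
The others follow from the two theorems, because
$C_k^*(n)-C_k^*(x)\ll y^{k-1}\ell$ for $\sqrt x\le n\le x$.
\end{proof}

Thus $(A-\log k!)(\log_2n)^k/k!$ is the second term in
\eqref{eq:Harland}. With $\Theta\le7/8$, the total error in
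\eqref{eq:EPS} drops to $O((\log_2n)^{7/8})$.

\begin{corollary}[Orderings]\label{cor:orderings}
Fix $k,J\ge1$. Each strict ordering of
$\lambda_k(n),\ldots,\lambda_k(n+J-1)$ occurs on a set of natural density
$1/J!$. In particular, $\lambda(n)<\lambda(n+1)$ has density $1/2$.
\end{corollary}
\begin{proof}
We have $\log\lambda_k(n+i)=\log n-T_k(n+i)+O(1)$. After normalization,
the variables $T_k(n+i)$ converge to independent copies of one
nondegenerate Gaussian variable.
\end{proof}

\begin{corollary}[Normal order]\label{cor:nonormal}
Fix $k\ge1$. There is no nondecreasing positive function $g$ such that
\[
 \log\frac{\lambda_k(n)}{g(n)}=o\bigl((\log_2n)^{k-1/2}\log_3n\bigr)
\]
on a set of density one. In particular, $\lambda_k$ has no nondecreasing
normal order.
\end{corollary}
\begin{proof}
Such a function would give $\log(\lambda_k(n)/\lambda_k(n+1))\le s_k$
for all but $o(x)$ integers $n\le x$. By Theorem \ref{thm:joint}, the
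left side divided by $s_k$ has limit law $N(0,2\Sigma_{kk})$, which is a
contradiction.
\end{proof}

For $a\ge2$, let $\ord_a^*(N)$ be the order of $a$ modulo the largest
divisor of $N$ coprime to $a$. Given fixed integers $a_1,\ldots,a_k\ge2$,
put $o_0(n)=n$ and $o_j(n)=\ord^*_{a_j}(o_{j-1}(n))$. Then $o_1(n)$ is a
multiplicative order, and $o_2(n)$ is the eventual period of the power
generator $a_1^{a_2^i}\bmod n$, $i\ge0$. By GRH we mean the Riemann
hypothesis for the Dedekind zeta functions of the Kummer fields
$\mathbb Q(e^{2\pi i/M},a_j^{1/M})$, $M\ge1$.

\begin{corollary}[Orders and periods]\label{cor:orders}
Assume GRH. Then
\[
 \frac{\log(n/o_k(n))-C_k^*(x)}{s_k}\Longrightarrow N(0,\Sigma_{kk}).
\]
\end{corollary}

This refines the conditional normal-order results of
\cite{Kurlberg,LP} for $k=1$ and of \cite{KP} for $k=2$.

\section{Chains, the model, and arithmetic estimates}
Let $K$ be fixed and $x$ large. This section introduces the chain counts
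and estimates their moments over primes. It then reduces $T_k$ to the sum
of an additive function and an occupancy statistic.

\subsection{Chains and the Bernoulli model}
A \emph{chain of length $j$ from $p$} is a sequence of primes
$p=p_1,p_2,\ldots,p_j$ with $p_{i+1}\mid p_i-1$. Its \emph{end} is $p_j$.
Let $c_j(p;d)$ count the chains of length $j$ from $p$ whose end is
$1\pmod d$. Thus
\begin{equation}
 c_1(p;d)=\ind_{\{d\mid p-1\}},\qquad
 c_{j+1}(p;d)=\sum_{r\mid p-1}c_j(r;d).
 \label{eq:recursion}
\end{equation}
Note that $c_j(p;d)=0$ unless $p>d$. Induction on $j$ gives
\begin{equation}
 \sum_d\Lambda(d)c_j(p;d)\le\log p.
 \label{eq:trivial}
\end{equation}
Put
\[
 N_{j,d}(n)=\sum_{p\mid n}c_j(p;d),\qquad
 S_j(t;d)=\sum_{p\le t}\frac{c_j(p;d)}p.
\]
We use the cutoffs
\[
 z=x^{1/y},\qquad D=y^{2K},\qquad D_k=y^{k-1/2}\quad(1\le k\le K).
\]
Then $\log_2z=y-\ell$ and $D_k<m_k<D$.

Let $(B_p)_{p\le z}$ be independent Bernoulli variables with means $1/p$.
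A subscript $B$ will refer to their law. Let $\delta$ be the total
variation distance between $(B_p)_{p\le z}$ and
$(\ind_{\{p\mid n\}})_{p\le z}$ under $\Pp_x$. Tenenbaum's form of the
Kubilius estimate \cite[(1.7)]{Tenenbaum} is
$\delta\ll u^{-u}+x^{-1/2}$, where $u=\log x/\log z$. Here $u=y$ and
$\log x=e^y$, so
\begin{equation}
 \delta D\log x=o(1).
 \label{eq:TV}
\end{equation}
We shall use without comment the inequalities $\Pp_x(M\mid n)\le1/M$ and
$\varphi(d)\ge d/2$, and the elementary estimates
\[
 \sum_{d\le t}\Lambda(d)\ll t,\qquad
 \sum_{d\le t}\frac{\Lambda(d)}{\varphi(d)}=\log t+O(1),\qquad
 \sum_{d>t}\frac{\Lambda(d)}{d^2}\ll\frac1t.
\]

\subsection{Prime sums along chains}
Write
\[
 Q(t;M)=\sum_{\substack{p\le t\\p\equiv1\pmod M}}\frac1p.
\]
Uniformly for $2\le t\le x$ and $M\ge2$, we have
\begin{align}
 Q(t;M)&\ll\frac y{\varphi(M)},\label{eq:BT}\\
 Q(t;M)&=\frac{\log_2t}{\varphi(M)}
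       +O\left(\frac{\log(2M)}{\varphi(M)}\right).\label{eq:NP}
\end{align}
The first bound follows from Brun--Titchmarsh by partial summation. The
second is due to Norton \cite{Norton} and Pomerance
\cite[Theorem 1]{Pomerance}. Both are recorded in \cite[\S2]{MP}.

\begin{lemma}\label{lem:moments}
Fix $j,h\ge1$. Uniformly for all prime powers $d$,
\begin{equation}
 S_j(x;d)\ll\frac{y^j}d,\qquad
 \sum_{p\le x}\frac{c_j(p;d)(c_j(p;d)-1)}p\ll\frac{y^{2j-1}}{d^2}.
 \label{eq:upper}
\end{equation}
For weights $0\le w(d)\le1$, put
\[
 G_j(p)=\sum_{d\le D}w(d)\Lambda(d)c_j(p;d),\qquad
 \alpha=\sum_{d\le D}\frac{w(d)\Lambda(d)}d.
\]
Then $\alpha\ll\ell$ and, uniformly in the weights,
\begin{equation}
 \sum_{p\le x}\frac{G_j(p)^h}p\ll y^{(j-1)h+1}\alpha\,\ell^{h-1}.
 \label{eq:moments}
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:recursion} and \eqref{eq:BT}, we have $S_1(x;d)\ll y/d$ and
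$S_{j+1}(x;d)\ll yS_j(x;d)$. This proves the first bound. Denote the
second sum in \eqref{eq:upper} by $V_j$, so that $V_1=0$. Suppressing $d$,
\[
 c_{j+1}(p)(c_{j+1}(p)-1)=\sum_{r\mid p-1}c_j(r)(c_j(r)-1)
    +\sum_{\substack{rr'\mid p-1\\r\ne r'}}c_j(r)c_j(r').
\]
Hence $V_{j+1}\ll y(V_j+S_j(x;d)^2)$ by \eqref{eq:BT}, and the second
bound follows by induction.

We prove \eqref{eq:moments} by induction on $j$, for all $h$ at once.
The powers of one prime $q$ contribute at most $\log D\ll\ell$ to
$G_1(p)$. Expand $G_1(p)^h$ according to these primes, and bound each
repeated factor by $\log D$. By \eqref{eq:BT}, the terms with $\nu$
distinct primes contribute $O(y\alpha^\nu\ell^{h-\nu})$. This is
$O(y\alpha\ell^{h-1})$, as required for $j=1$.

Next, expand the $h$th power of $G_{j+1}(p)=\sum_{r\mid p-1}G_j(r)$ and
group equal primes. Applying \eqref{eq:BT} to the product of the distinct
primes gives
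\[
 \sum_{p\le x}\frac{G_{j+1}(p)^h}p
 \ll y\sum_\pi\prod_{I\in\pi}\sum_{r\le x}\frac{G_j(r)^{|I|}}r,
\]
where $\pi$ runs over the set partitions of $\{1,\ldots,h\}$. A partition
with $\nu\le h$ blocks contributes
$O(y^{1+(j-1)h+\nu}\alpha^\nu\ell^{h-\nu})=O(y^{jh+1}\alpha\ell^{h-1})$.
\end{proof}

The error in \eqref{eq:NP} is too large when the modulus is a prime
inside a chain, since that prime may be almost as large as $x$. We
replace it by an estimate on average. For squarefree $M>1$ with largest
prime factor $r\le x$, put
\[
 b(t;M)=(\log_2t-\log_2r)_+,\qquad
 \Delta(M)=\sup_{2\le t\le x}|MQ(t;M)-b(t;M)|.
\]

\begin{lemma}\label{lem:Delta}
Let $\nu\in\{1,2\}$, and let $M$ run over the products of $\nu$ distinct
primes not exceeding $x$. Then
\[
 \Delta(M)\ll y,\qquad \sum_M\frac{\Delta(M)}M\ll y^\nu.
\]
\end{lemma}
\begin{proof}
The first bound follows from \eqref{eq:BT}. Let $r$ be the largest prime
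factor of $M$, so that $r^6\ge M^3$. Let $\pi(u;M,1)$ count the primes
$p\le u$ with $p\equiv1\pmod M$, and write
$\pi(u;M,1)=\li(u)/\varphi(M)+E(u;M)$. For $r^6<t\le x$, partial
summation and the trivial bound $\pi(u;M,1)\le u/M$ for the boundary
terms give
\[
 Q(t;M)=Q(r^6;M)+\frac{b(t;M)}{\varphi(M)}
   +O\left(\frac1M+\int_{M^3}^\infty\frac{|E(u;M)|}{u^2}\dd u\right).
\]
For $t\le r^6$ we have $b(t;M)\le\log6$. Therefore
\[
 \frac{\Delta(M)}M\ll Q(\min(r^6,x);M)+\frac1M
   +\frac yM\sum_{q\mid M}\frac1q
   +\int_{M^3}^\infty\frac{|E(u;M)|}{u^2}\dd u.
\]
We sum the four terms over $M$. A prime $p\le x$ occurs in the first
term only if $M\mid p-1$ and $r\ge p^{1/6}$. This allows at most
$6\omega(p-1)^{\nu-1}$ values of $M$, where $\omega$ counts distinct prime
factors. By \eqref{eq:BT},
$\sum_{p\le x}\omega(p-1)^{\nu-1}/p\ll y^\nu$. The second and third terms
also contribute $O(y^\nu)$. Finally, the Bombieri--Vinogradov theorem
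\cite[Chapter 28]{Davenport} gives
$\sum_{M\le u^{1/3}}|E(u;M)|\ll u/(\log u)^2$, so the integrals
contribute $O(1)$.
\end{proof}

\begin{lemma}\label{lem:chains}
For fixed $j\ge1$, let
\[
 \varepsilon_j(d)=\sup_{2\le t\le x}
   \left|S_j(t;d)-\frac{(\log_2t)^j}{j!\,\varphi(d)}\right|.
\]
Then $\sum_{d\le D}\Lambda(d)\varepsilon_j(d)\ll y^{j-2/3}$.
\end{lemma}
\begin{proof}
For $j=1$, \eqref{eq:NP} bounds the sum by $O(\ell^2)$. For the inductive
step, the definition of $\Delta$ gives
\begin{align*}
 S_{j+1}(t;d)&=\sum_{r\le t}c_j(r;d)Q(t;r)\\
 &=\int_2^tS_j(u;d)\dd(\log_2u)
    +O\left(\sum_{r\le x}\frac{c_j(r;d)\Delta(r)}r\right).
\end{align*}
Hence
\[
 \varepsilon_{j+1}(d)\ll\frac1d+y\varepsilon_j(d)
       +\sum_{r\le x}\frac{c_j(r;d)\Delta(r)}r.
\]
Multiply by $\Lambda(d)$ and sum over $d\le D$. The first two terms give
$O(y^{j+1/3})$. Take $w=1$ in Lemma \ref{lem:moments}. By H\"older's
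inequality and Lemma \ref{lem:Delta}, the last term gives
\[
 \sum_{r\le x}\frac{G_j(r)\Delta(r)}r
 \le\left(\sum_{r\le x}\frac{G_j(r)^4}r\right)^{1/4}
    \left(\sum_{r\le x}\frac{\Delta(r)^{4/3}}r\right)^{3/4}
 \ll y^{j-3/4}\ell\cdot y\ll y^{j+1/3}.\qedhere
\]
\end{proof}

Since $(\log_2z)^k=y^k+O(y^{k-1}\ell)$, it follows that
\begin{equation}
 \sum_{d\le D}\Lambda(d)\left|S_k(t;d)-\frac{m_k}{\varphi(d)}\right|
   \ll y^{k-2/3}\qquad(t=z\text{ or }t=x).
 \label{eq:chainmean}
\end{equation}

\subsection{Comparison with Carmichael's function}
The next lemma identifies $T_k$ with the weighted number of repeated
visits to the outputs. In its proof, all chains start at prime factors
of $n$. Put $L_0=n$ and $L_{j+1}=\lambda(\rad L_j)$. Then $L_{j+1}$ is the
least common multiple of the numbers $r-1$ with $r\mid L_j$. By
induction, the primes dividing $L_j$ are exactly the ends of the chains
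of length $j+1$.

We also need a property of $\lambda$. If $M\mid M'$, then
\begin{equation}
 \lambda(M)\mid\lambda(M'),\qquad
 \lambda(M')\le\frac{M'}M\lambda(M).
 \label{eq:lambda}
\end{equation}
Indeed, reduction maps $(\mathbb Z/M'\mathbb Z)^\times$ onto
$(\mathbb Z/M\mathbb Z)^\times$, and its kernel has order
$\varphi(M')/\varphi(M)\le M'/M$. In particular,
$L_j\mid\lambda_j(n)$ for all $j$.

\begin{lemma}\label{lem:compare}
For $1\le k\le K$,
\begin{align}
 \E_x\log\frac{\lambda_{k-1}(n)}{\rad L_{k-1}}&\ll y^{k-1},
   \label{eq:rad}\\
 \E_x\Bigl|T_k-\sum_{d\le D}\Lambda(d)(N_{k,d}-1)_+\Bigr|&\ll y^{k-1}.
   \label{eq:compare}
\end{align}
\end{lemma}
\begin{proof}
Put $\beta_0=\log(n/\rad n)$. For $j\ge1$, summing over all chains of
length $j$, put
\[
 \beta_j=\sum\log\frac{p_j-1}{\rad(p_j-1)},\qquad
 \beta'_j=\sum\log\frac{p_j}{p_j-1}.
\]
We have $\E_x\beta_0\ll1$. For $j\ge1$, the quantity $\beta_j$ is the sum
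of $\Lambda(d)N_{j,d}$ over the prime powers $d$ that are not prime. Thus
$\E_x\beta_j\ll y^j$ by \eqref{eq:upper}. The number of chains of length
$j$ ending at $r$ is $\ind_{\{r\mid n\}}$ if $j=1$, and $N_{j-1,r}$
otherwise. Consequently
\begin{equation}
 \E_x\#\{\text{chains of length $j$ ending at }r\}\ll\frac{y^{j-1}}r,
 \label{eq:ends}
\end{equation}
and $\E_x\beta'_j\ll y^{j-1}$.

By \eqref{eq:lambda},
\[
 1\le\frac{\lambda_{j+1}(n)}{L_{j+1}}
  \le\frac{\lambda_j(n)}{\rad L_j}
  =\frac{\lambda_j(n)}{L_j}\cdot\frac{L_j}{\rad L_j}.
\]
For $j\ge1$, the last factor is the least common multiple of the numbers
$(p_j-1)/\rad(p_j-1)$. Its logarithm is therefore at most $\beta_j$, and
this is also true for $j=0$. Hence
\[
 0\le\log\frac{\lambda_k(n)}{L_k}
  \le\log\frac{\lambda_{k-1}(n)}{\rad L_{k-1}}
  \le\beta_0+\cdots+\beta_{k-1},
\]
which proves \eqref{eq:rad}.

Let $\Pi_k$ be the product of $p_k-1$ over all chains of length $k$.
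The product of the ends of the chains of length $j+1$ equals the product
of $\rad(p_j-1)$ over the chains of length $j$. Telescoping gives
\[
 \log\frac n{\Pi_k}=\sum_{j=0}^{k-1}\beta_j+\sum_{j=1}^k\beta'_j.
\]
Also $\log\Pi_k=\sum_d\Lambda(d)N_{k,d}$ and
$\log L_k=\sum_d\Lambda(d)\ind_{\{N_{k,d}\ge1\}}$. Therefore
\[
 T_k=\sum_d\Lambda(d)(N_{k,d}-1)_+
      +\log\frac n{\Pi_k}-\log\frac{\lambda_k(n)}{L_k}.
\]
The last two terms have mean absolute value $O(y^{k-1})$.

It remains to discard $d>D$. Separate equal and distinct input primes in
$N_{k,d}(N_{k,d}-1)$. Then \eqref{eq:upper} gives
\[
 \E_x(N_{k,d}-1)_+\le\E_xN_{k,d}(N_{k,d}-1)\ll y^{2k}/d^2.
\]
These outputs contribute $O(y^{2k}/D)=O(1)$ in mean.
\end{proof}

\subsection{Truncating the inputs and outputs}
Fix $1\le k\le K$. The additive part of $T_k$ will be
\[
 F_k(n)=\sum_{\substack{p\mid n\\p\le z}}f_k(p),\qquad
 f_k(p)=\sum_{d\le m_k}\Lambda(d)c_k(p;d).
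\]
For the occupancy part, let
$\mathcal P_d=\{p\le z:c_k(p;d)\ge1\}$, and let $Y_d$ count the primes of
$\mathcal P_d$ that divide $n$. Put
\[
 X_d=\begin{cases}\ind_{\{Y_d\ge1\}}&(D_k<d\le m_k),\\
                  (Y_d-1)_+&(m_k<d\le D),\end{cases}
 \qquad
 R_k=\sum_{m_k<d\le D}\Lambda(d)X_d-\sum_{D_k<d\le m_k}\Lambda(d)X_d.
\]
The same formulas define $X_d$ and $R_k$ in the model, with
$Y_d=\sum_{p\in\mathcal P_d}B_p$.

\begin{lemma}\label{lem:trunc}
We have $\E_x|T_k-F_k-R_k|\ll y^{k-1/2}$.
\end{lemma}
\begin{proof}
Let $N'_d$ be the part of $N_{k,d}$ that comes from $p\le z$. The map
$t\mapsto(t-1)_+$ is $1$-Lipschitz. Replacing $N_{k,d}$ by $N'_d$ in
\eqref{eq:compare} therefore causes a mean error of at most
\[
 \sum_{d\le D}\Lambda(d)\bigl(S_k(x;d)-S_k(z;d)\bigr)\ll y^{k-2/3},
\]
by \eqref{eq:chainmean}.

For $d\le m_k$, write $(N'_d-1)_+=N'_d-\ind_{\{Y_d\ge1\}}$. The terms
$N'_d$, weighted by $\Lambda(d)$, add up to $F_k$. The indicators with
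$d\le D_k$ contribute $O(D_k)$ for every $n$.

For $d>m_k$, use
$0\le N'_d-Y_d\le\sum_{p\mid n}c_k(p;d)(c_k(p;d)-1)$. By
\eqref{eq:upper}, replacing $N'_d$ by $Y_d$ in this range causes a mean
error $O(y^{2k-1}/m_k)=O(y^{k-1})$.
\end{proof}

\section{Proof of Theorem \ref{thm:joint}}
We begin by showing, in the model, that $R_k$ is constant up to an error
smaller than $s_k$. We then find the covariance matrix and the limit law
of the additive functions $F_k$. The last step transfers the result
to $T_k$.

\subsection{The occupancy part in the model}
Fix $1\le k\le K$, and put
\[
 \mu_d=\sum_{p\in\mathcal P_d}\frac1p,\qquad
 u_d=\frac{m_k}{\varphi(d)},\qquad
 \overline F_k=\sum_{p\le z}\frac{f_k(p)}p.
\]
By \eqref{eq:upper}, we have $\mu_d\ll y^k/d$ and
$0\le S_k(z;d)-\mu_d\ll y^{2k-1}/d^2$. Together with
\eqref{eq:chainmean}, this gives
\begin{equation}
 \sum_{D_k<d\le D}\Lambda(d)|\mu_d-u_d|
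   \ll y^{k-2/3}+\frac{y^{2k-1}}{D_k}\ll D_k.
 \label{eq:mu}
\end{equation}

\emph{The mean.}
Every prime in $\mathcal P_d$ exceeds $d$. Comparing the products
$\prod(1-1/p)$ and $\prod e^{-1/p}$ factor by factor, we get
\[
 |\Pp_B(Y_d=0)-e^{-\mu_d}|\le\sum_{p\in\mathcal P_d}\frac1{p^2}
   \le\frac{\mu_d}d\ll\frac{y^k}{d^2}.
\]
The sum of these errors over $d>D_k$, with weights $\Lambda(d)$, is
$O(y^{1/2})=O(D_k)$. Since
$\E_B(Y_d-1)_+=\mu_d-1+\Pp_B(Y_d=0)$, \eqref{eq:mu} yields
\[
 \E_BR_k=\sum_{m_k<d\le D}\Lambda(d)(u_d-1+e^{-u_d})
    -\sum_{D_k<d\le m_k}\Lambda(d)(1-e^{-u_d})+O(D_k).
\]
Extending the first sum to infinity costs $O(m_k^2/D)=O(1)$. Extending
the second to all $d\le m_k$ costs $O(D_k)$. By \eqref{eq:chainmean},
$\overline F_k=\sum_{d\le m_k}\Lambda(d)u_d+O(D_k)$. Comparing with
\eqref{eq:centers}, we obtain
\begin{equation}
 \overline F_k+\E_BR_k=C_k(x)+O(y^{k-1/2}).
 \label{eq:mean}
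\end{equation}

\emph{Dependence between outputs.}
For a function $X$ of the inputs, let
$\partial_pX=X|_{B_p=1}-X|_{B_p=0}$. For nondecreasing functions $X,X'$,
we use the inequality
\begin{equation}
 0\le\Cov_B(X,X')\le\sum_{p\le z}\frac1p
    \sqrt{\E_B(\partial_pX)^2\,\E_B(\partial_pX')^2}
 \label{eq:cov}
\end{equation}
from \cite[\S3.1]{Guo}. It combines Harris's inequality with a covariance
form of the Efron--Stein inequality. The consequence \eqref{eq:varR}
below can also be derived from the usual Efron--Stein inequality
\cite[Theorem 3.1]{BLM} and Minkowski's inequality.

Each $X_d$ is nondecreasing, and $\partial_pX_d=0$ unless
$p\in\mathcal P_d$. Suppose that $p\in\mathcal P_d$. If $d\le m_k$, then
$\partial_pX_d$ is the indicator of $Y_d-B_p=0$. This event has
probability at most $e^{-\mu_d+1/p}\le2e^{-\mu_d}$. If $d>m_k$, then
$\partial_pX_d$ is the indicator of $Y_d-B_p\ge1$, which has probability
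at most $\min(1,\mu_d)$. Define
\[
 w(d)=\begin{cases}0&(d\le D_k),\\
   e^{-\mu_d/2}&(D_k<d\le m_k),\\
   \min(1,\mu_d)^{1/2}&(m_k<d\le D).\end{cases}
\]
In both cases, $\sqrt{\E_B(\partial_pX_d)^2}\le2w(d)c_k(p;d)$.

These weights are concentrated near $d=m_k$. For $D_k<d\le m_k$,
\[
 w(d)\le e^{-u_d/2}+|\mu_d-u_d|\le\frac{2d}{m_k}+|\mu_d-u_d|.
\]
For $d>m_k$, we have $w(d)\ll(m_k/d)^{1/2}$. By \eqref{eq:mu}, the
parameter $\alpha$ of Lemma \ref{lem:moments} therefore satisfies
\[
 \alpha\ll\sum_{d\le m_k}\frac{\Lambda(d)}{m_k}
   +\frac1{D_k}\sum_{D_k<d\le m_k}\Lambda(d)|\mu_d-u_d|
   +m_k^{1/2}\sum_{d>m_k}\frac{\Lambda(d)}{d^{3/2}}\ll1.
\]
Now sum \eqref{eq:cov} over all pairs of outputs, and apply
\eqref{eq:moments} with these weights and $h=2$. This gives
\begin{equation}
 \Var_BR_k\le\sum_{d,d'}\Lambda(d)\Lambda(d')\Cov_B(X_d,X_{d'})
   \le4\sum_{p\le z}\frac{G_k(p)^2}p\ll y^{2k-1}\ell=\frac{s_k^2}\ell.
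 \label{eq:varR}
\end{equation}

\subsection{The covariance matrix of the additive parts}
For functions on the primes, write
$\langle f,g\rangle=\sum_{p\le z}f(p)g(p)/p$. We claim that
\begin{equation}
 \langle f_j,f_k\rangle=(\Sigma_{jk}+o(1))s_js_k\qquad(1\le j,k\le K).
 \label{eq:inner}
\end{equation}
Put $f_{k,j}(p)=\sum_{d\le m_k}\Lambda(d)c_j(p;d)$, so that
$f_k=f_{k,k}$. Since $\log m_k=k\ell+O(1)$, Lemma \ref{lem:chains} gives
\begin{equation}
 \sum_{p\le t}\frac{f_{k,j}(p)}p=k\ell\,\frac{(\log_2t)^j}{j!}+O(y^j)
 \qquad(2\le t\le x,\ 1\le j\le k).
 \label{eq:profile}
\end{equation}

\emph{The first diagonal entry.}
Write $[d,d']$ for the least common multiple. By \eqref{eq:NP},
\[
 \langle f_1,f_1\rangle
 =\sum_{d,d'\le y}\Lambda(d)\Lambda(d')Q(z;[d,d'])
 =(y+O(\ell))\sum_{d,d'\le y}
       \frac{\Lambda(d)\Lambda(d')}{\varphi([d,d'])}.
\]
In the last sum, the coprime pairs contribute $\ell^2+O(\ell)$. The pairs
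$d=d'=q$ contribute
$\sum_{q\le y}(\log q)^2/(q-1)=\ell^2/2+O(\ell)$. The remaining pairs
contribute $O(1)$. Thus $\langle f_1,f_1\rangle\sim\frac32s_1^2$.

\emph{The other diagonal entries.}
Let $k\ge2$ and $g=f_{k,k-1}$. Then $f_k(p)=\sum_{r\mid p-1}g(r)$, and
$\langle g,g\rangle\ll y^{2k-3}\ell^2$ by \eqref{eq:moments}. Expanding
the square, we have
\[
 \langle f_k,f_k\rangle=\sum_{r\le z}g(r)^2Q(z;r)
    +\sum_{\substack{r,r'\le z\\r\ne r'}}g(r)g(r')Q(z;rr').
\]
The first sum is $O(y^{2k-2}\ell^2)$ by \eqref{eq:BT}. In the second,
replace $Q(z;rr')$ by $b(z;rr')/(rr')$. By Cauchy--Schwarz and Lemma
\ref{lem:Delta}, the error is at most
\[
 \langle g,g\rangle
 \Biggl(\sum_{\substack{r,r'\le z\\r\ne r'}}
       \frac{\Delta(rr')^2}{rr'}\Biggr)^{1/2}
 \ll y^{2k-3/2}\ell^2.
\]
We have $b(z;rr')=\int_{\max(r,r')}^z\dd(\log_2t)$. Including the terms
$r=r'$ in this form costs $O(y\langle g,g\rangle)$. Hence, by
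\eqref{eq:profile},
\[
 \langle f_k,f_k\rangle
 =\int_2^z\Biggl(\sum_{r\le t}\frac{g(r)}r\Biggr)^2\dd(\log_2t)+o(s_k^2)
 =\frac{k^2s_k^2}{(k-1)!^2\,(2k-1)}+o(s_k^2).
\]

\emph{The mixed entries.}
For $k\ge2$, put $\tilde f_k(p)=k\ell(\log_2p)^{k-1}/(k-1)!$. Partial
summation from \eqref{eq:profile} and from Mertens' theorem gives
\[
 \langle f_j,\tilde f_k\rangle=(\Sigma_{jk}+o(1))s_js_k\quad(1\le j\le K),
 \qquad
 \langle\tilde f_k,\tilde f_k\rangle=(\Sigma_{kk}+o(1))s_k^2.
\]
With the diagonal entry just found, this shows that
$\langle f_k-\tilde f_k,f_k-\tilde f_k\rangle=o(s_k^2)$. By
Cauchy--Schwarz,
$\langle f_j,f_k\rangle=\langle f_j,\tilde f_k\rangle+o(s_js_k)$.
This proves \eqref{eq:inner}.

\emph{Positive definiteness.}
The first term in \eqref{eq:Sigma} is the Gram matrix in $L^2[0,1]$ of
the linearly independent polynomials $ku^{k-1}/(k-1)!$. The second term
is positive semidefinite. Hence $\Sigma$ is positive definite.

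\subsection{The Gaussian limit for the additive parts}
Fix real numbers $\eta_{k,i}$ for $1\le k\le K$ and $0\le i<J$. Put
$g_i(p)=\sum_k\eta_{k,i}f_k(p)/s_k$. Then
\[
 W(n):=\sum_{k,i}\eta_{k,i}\frac{F_k(n+i)-\overline F_k}{s_k}
   =\sum_{p\le z}W_p(n),\qquad
 W_p(n)=\sum_ig_i(p)\left(\ind_{\{p\mid n+i\}}-\frac1p\right).
\]
The function $W_p$ has period $p$, and $W_p\ll\log z$ by
\eqref{eq:trivial}. Let $W_p^*$ be its value at a uniform random residue
modulo $p$, with the residues chosen independently. Put
$W^*=\sum_{p\le z}W_p^*$.

For fixed $h$, the power $W^h$ is a sum of at most $z^h$ products. Each
has period at most $z^h$ and size $O((\log z)^h)$. Its average over a
period equals the expectation of the corresponding product of the
$W_p^*$, by the Chinese remainder theorem. Thus
\begin{equation}
 \E_xW^h=\E(W^*)^h+O(z^{3h}/x)=\E(W^*)^h+o(1).
 \label{eq:transfer}
\end{equation}

The variables $W_p^*$ are centered and independent. By
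\eqref{eq:moments},
\begin{equation}
 \sum_{p\le z}\E|W_p^*|^h\ll\sum_i\sum_{p\le z}\frac{|g_i(p)|^h}p
   \ll y^{1-h/2}.
 \label{eq:cumulants}
\end{equation}
Every cumulant of $W^*$ of fixed order $h\ge3$ therefore tends to zero.

For $p\ge J$, the events $p\mid n+i$ are disjoint, so
\[
 \E(W_p^*)^2=\frac1p\sum_ig_i(p)^2
       -\frac1{p^2}\Bigl(\sum_ig_i(p)\Bigr)^2.
\]
The last terms sum to $O(y^{-1/2})$, by Cauchy--Schwarz and the second
bound in \eqref{eq:cumulants} with $h=4$. For $p<J$, we have
$g_i(p)\to0$ by \eqref{eq:trivial}. It follows from \eqref{eq:inner} that
\[
 \Var W^*\longrightarrow\sum_i\sum_{j,k}\eta_{j,i}\eta_{k,i}\Sigma_{jk}.
\]
By \eqref{eq:transfer} and the method of moments, $W$ converges in law to
a centered Gaussian variable with this variance. The Cram\'er--Wold
theorem now gives the joint limit of Theorem \ref{thm:joint} for the
variables $(F_k(n+i)-\overline F_k)/s_k$.

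\subsection{Return to Carmichael's function}
For $n\le x$, we have $|R_k(n)-\E_BR_k|\ll D\log x$, since each $Y_d$ is
at most $\omega(n)$ and $|\E_BR_k|\ll D+y^k\ell$. At every level, the tail
probability of $|R_k-\E_BR_k|$ under $\Pp_x$ exceeds that under $\Pp_B$ by
at most $\delta$. Integrating, and using \eqref{eq:TV} and
\eqref{eq:varR}, we obtain
\[
 \E_x|R_k-\E_BR_k|\le(\Var_BR_k)^{1/2}+O(\delta D\log x)
   \ll y^{k-1/2}\ell^{1/2}.
\]
Together with Lemma \ref{lem:trunc} and \eqref{eq:mean}, this gives
\begin{equation}
 \E_x\bigl|(T_k-C_k(x))-(F_k-\overline F_k)\bigr|
   \ll y^{k-1/2}\ell^{1/2}=o(s_k).
 \label{eq:final}
\end{equation}
After division by $s_k$, the difference in \eqref{eq:final} tends to zero
in probability. The same holds at $n+i$, because a fixed shift changes
$\Pp_x$ by $O(1/x)$ in total variation. Slutsky's theorem now yields the
joint limit.

Finally, $\E_xF_k=\overline F_k+O(z\log z/x)$ by \eqref{eq:trivial}.
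Hence \eqref{eq:final} also gives the estimate for $\E_xT_k$, and
Theorem \ref{thm:joint} is proved. \qed

\section{Proofs of Theorem \ref{thm:center} and Corollary \ref{cor:orders}}

\subsection{The centers and the zeros of the zeta function}
For $\re s>1$, summing over the powers of each prime gives
\[
 Z(s):=\sum_d\frac{\Lambda(d)}{\varphi(d)^s}=-\frac{\zeta'}\zeta(s)+H(s),
 \qquad
 H(s)=\sum_q\frac{(1-1/q)^{-s}-1}{q^s-1}\log q.
\]
The function $H$ is holomorphic for $\re s>0$. It is $O(|s|)$ for
$\frac14\le\re s\le2$, and $H(1)=A+1$. For $1<\re s<2$, we have
$\int_0^\infty(v-1+e^{-v})v^{-s-1}\dd v=\Gamma(-s)$. Therefore, in this
strip,
\begin{equation}
 \int_0^\infty\Psi(u)u^{-s-1}\dd u=\Gamma(-s)Z(s),\qquad
 \Psi(u)=\frac1{2\pi i}\int_{(3/2)}\Gamma(-s)Z(s)u^s\dd s.
 \label{eq:Mellin}
\end{equation}

Move the contour to $\re s=\frac14$ for the part containing $H$, and to
$\re s=-\frac12$ for the part containing $\zeta'/\zeta$. These shifts are
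justified by the exponential decay of $\Gamma$ and the usual choice of
heights at which $\zeta'/\zeta\ll\log^2|s|$; see
\cite[Chapter 17]{Davenport}. With $\gamma$ denoting Euler's constant, the
expansions at $s=1$ are
\[
 \Gamma(-s)=\frac1{s-1}+\gamma-1+O(s-1),\qquad
 -\frac{\zeta'}\zeta(s)=\frac1{s-1}-\gamma+O(s-1).
\]
The total residue at $s=1$ is thus $u\log u+Au$. The pole at $s=0$
contributes $O(1)$. For $u\ge1$, we obtain
\begin{equation}
 \mathcal E(u):=\Psi(u)-u\log u-Au
   =-\sum_\rho\Gamma(-\rho)u^\rho+O(u^{1/4}),
 \label{eq:explicit}
\end{equation}
where $\rho$ runs over the nontrivial zeros, with multiplicity.

Stirling's formula gives $\sum_\rho|\Gamma(-\rho)|<\infty$. Hence
$\mathcal E(u)\ll u^\Theta$. Since $\re\rho<1$ for every zero, dominated
convergence also gives $\mathcal E(u)=o(u)$. As
$C_k(x)-C_k^*(x)=\mathcal E(m_k)$, this proves the first assertion of
Theorem \ref{thm:center}.

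Put $\theta=1-1/(2k)$, so that $s_k\asymp m_k^\theta\log m_k$. In view of
Theorem \ref{thm:joint}, the limit \eqref{eq:elementary} holds if and only
if $C_k(x)-C_k^*(x)=o(s_k)$. Since $m_k$ takes all large real values,
this is the condition
\begin{equation}
 \mathcal E(u)=o(u^\theta\log u)\qquad(u\to\infty).
 \label{eq:condition}
\end{equation}
It holds when $\Theta\le\theta$, by the bound just proved.

Conversely, assume \eqref{eq:condition}. For $1<\re s<2$,
\eqref{eq:Mellin} gives
\[
 \Gamma(-s)Z(s)=\frac1{(s-1)^2}+\frac A{s-1}
   +\int_0^1\Psi(u)u^{-s-1}\dd u+\int_1^\infty\mathcal E(u)u^{-s-1}\dd u.
\]
The first integral is holomorphic for $\re s<2$, because
$\Psi(u)\ll u^2$. The second is holomorphic for $\re s>\theta$. Since
$1/\Gamma$ is entire, $Z$ has no pole in $\theta<\re s<2$ other than
$s=1$. The same is true of $\zeta'/\zeta$, so $\Theta\le\theta$. \qed

\subsection{Multiplicative orders}
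GRH includes the Riemann hypothesis, so \eqref{eq:elementary} holds. By
\eqref{eq:lambda}, $o_j(n)\mid\lambda_j(n)$ for every $j$. It therefore
suffices to show that $\log(\lambda_k(n)/o_k(n))/s_k$ tends to zero in
probability.

Fix $1\le j\le k$ and put $a=a_j$. For $r\nmid a$, let
$\iota(r)=(r-1)/\ord_a^*(r)$. Let $I_j$ be the least common multiple of
$\iota(r)$ over the primes $r\mid L_{j-1}$ with $r\nmid a$. Let $M$ be the
product of those among these primes that also divide $o_{j-1}(n)$. Then
\[
 \lambda(M)\mid o_j(n)I_j,\qquad
 \frac{o_{j-1}(n)}M\ \Big|\ \frac{a\lambda_{j-1}(n)}{\rad L_{j-1}}.
\]
The first relation holds because each $\ord_a^*(r)$ with $r\mid M$
divides $o_j(n)$. The second is checked one prime at a time. Applying
\eqref{eq:lambda} to $M\mid\lambda_{j-1}(n)$, we get
\[
 \log\frac{\lambda_j(n)}{o_j(n)}
 \le\log\frac{\lambda_{j-1}(n)}{o_{j-1}(n)}
   +\log\frac{a\lambda_{j-1}(n)}{\rad L_{j-1}}+\log I_j.
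\]
The middle term has mean $O(y^{k-1})$ by \eqref{eq:rad}. It remains to
prove that $(\log I_j)/s_k$ tends to zero in probability.

Under GRH, Kurlberg and Pomerance \cite[Theorem 23]{KP} proved that, for
fixed $a$,
\[
 \#\{r\le t:r\nmid a,\ \iota(r)>V\}
   \ll\pi(t)\left(\frac1V+\frac{\log_2t}{\log t}\right)
   \qquad(t\ge3,\ V\ge1).
\]
By monotonicity, only the range $V\le\log t/\log_2t$ of their estimate is
needed. Integration against $\mathrm dV/V$ over $1\le V\le t$ gives
$\sum_{r\le t}\log\iota(r)\ll\pi(t)\log_2t$. Here and below $r\nmid a$.
With $t_0=\exp(y^{2k})$, partial summation yields
\[
 \sum_{r\le t_0}\frac{\log\iota(r)}r\ll\ell^2,\qquad
 \sum_{\substack{t_0<r\le x\\\iota(r)>V}}\frac1r
       \ll\frac yV+\frac\ell{y^{2k}}.
\]
By \eqref{eq:ends}, $\Pp_x(r\mid L_{j-1})\ll y^{k-1}/r$. Put
$V_0=y^{k-1/2}\ell^{1/2}$, and divide the primes $r\mid L_{j-1}$ into
four classes.

The primes $r\le t_0$ contribute $O(y^{k-1}\ell^2)$ to $\log I_j$ in
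mean. The primes with $\iota(r)\le V_0$ contribute at most
$\sum_{d\le V_0}\Lambda(d)\ll V_0$. The primes $r>t_0$ with
$V_0<\iota(r)\le y^{2k}$ contribute, in mean,
\[
 \ll\ell y^{k-1}\left(\frac y{V_0}+\frac\ell{y^{2k}}\right)
 \ll y^{1/2}\ell^{1/2}.
\]
Finally, a prime $r>t_0$ with $\iota(r)>y^{2k}$ divides $L_{j-1}$ only on
an event of probability $O(y^{-k})$. The first three contributions are
$o(s_k)$, so Markov's inequality proves Corollary \ref{cor:orders}. \qed

\begin{remark}
The number of iterations is fixed throughout, so our results do not
address how many iterations of $\lambda$ are needed to reach $1$.
The approximation \eqref{eq:final} is in $L^1$. It gives the limit law
and the mean of $T_k$, but we do not claim an asymptotic formula for its
arithmetic variance. GRH is used only in Corollary \ref{cor:orders}.
\end{remark}

\section*{Declaration of AI use}
This manuscript, including its proofs, was produced by an AI system.

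\end{document}
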